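\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\sH}{\mathcal H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rank}{rank}

\title[Finiteness for hyperbolic automorphism groups]
{A short proof of finiteness for K3 surfaces with hyperbolic automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

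\begin{document}

\begin{abstract}
Fujiwara, Oguiso and Yu proved that complex projective K3 surfaces of Picard number $\ge 6$ with non-elementary hyperbolic automorphism group have only finitely many N\'eron--Severi lattices. We give a short elementary proof, which uses neither Nikulin's classification nor a reduction to Jacobian fibrations. It also shows that, outside finitely many N\'eron--Severi lattices, a K3 surface of Picard number $\rho\ge 6$ has a genus one fibration of Mordell--Weil rank $\ge\rho-4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Torelli theorem \cite{PS71}, the N\'eron--Severi lattice of a K3 surface determines its automorphism group up to finite groups. The lattices giving finite groups were found by Nikulin and Vinberg (see \cite{Ni81}, \cite{Vi07}), and those giving infinite groups of zero entropy by Brandhorst--Mezzedimi \cite{BM22} and Yu \cite{Yu25}. Fujiwara, Oguiso and Yu \cite{FOY25} then treated groups which are hyperbolic in the sense of Gromov. The purpose of this note is to derive their finiteness theorem directly from textbook facts on quadratic forms.

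\medskip

All K3 surfaces are complex and projective. A {\it lattice} is a free $\Z$-module of finite rank with a nondegenerate integral symmetric bilinear form; we write $x^2=(x,x)$. A lattice of rank $n\ge 2$ is {\it hyperbolic} if its signature is $(1,n-1)$. A vector $x\ne 0$ is {\it isotropic} if $x^2=0$, and a lattice vector $x$ is a {\it root} if $x^2=-2$. For a primitive isotropic vector $e$ of an even hyperbolic lattice $L$ of rank $n$, let $R_e$ be the sublattice generated by the roots of the negative definite lattice $(L\cap e^\perp)/\Z e$, and put
$$mr(L,e):=n-2-\rank R_e,\qquad mr(L):=\max_e\, mr(L,e).$$

Let $S$ be a K3 surface with N\'eron--Severi lattice $\NS(S)$ and Picard number $\rho(S)\ge 5$. Then $S$ has a genus one fibration $\varphi:S\to\P^1$. Such a fibration is called {\it Jacobian} if it has a section. In any case, the automorphisms of $S$ acting by translations on the smooth fibers form a finitely generated abelian group $\MW(\varphi)\subset\Aut(S)$, the {\it Mordell--Weil group}. We write $mr(S)$ for the largest rank of $\MW(\varphi)$ as $\varphi$ varies. Finally, a hyperbolic group is {\it non-elementary} if it is not virtually cyclic.

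\medskip

Here is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.4]{FOY25}}]\label{main}
Let $S$ run over the K3 surfaces with $\rho(S)\ge 6$. The following sets of isomorphism classes of lattices are finite:
\begin{enumerate}
\item the set $\sH_U^{\ge 6}$ of $\NS(S)$ such that $S$ has a Jacobian fibration and $mr(S)\le 1$;
\item the set $\sH_0^{\ge 6}$ of $\NS(S)$ such that $mr(S)\le 1$;
\item the set $\sH_{\rm hyp}^{\ge 6}$ of $\NS(S)$ such that $\Aut(S)$ is non-elementary hyperbolic.
\end{enumerate}
\end{theorem}

We obtain it from an explicit criterion.

\begin{theorem}\label{criterion}
Let $L$ be an even hyperbolic lattice of rank $n\ge 6$, and put $D:=|\det L|$. Suppose that some prime $p\ge n$ satisfies
$$p\nmid D\qquad\text{and}\qquad (72np^4)^{n-2}<D.$$
Then $mr(L)\ge 2$.
\end{theorem}

The proof constructs one short vector $\xi$ in the dual lattice, with $\xi^2$ of $p$-adic valuation one. Meyer's theorem gives an isotropic vector $e\perp\xi$. The rank of $R_e$ drops once because $\xi$ is short, and once more because $p$ does not divide the determinant of any root lattice of rank $n-3$.

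\medskip

The proof in \cite[Sections 5 and 6]{FOY25} first treats surfaces with a Jacobian fibration, using genera of lattices and Keum's description of the N\'eron--Severi lattice of a Jacobian. It then bounds the multisection index of a general fibration by a gluing argument. Both steps depend on Nikulin's classification \cite{Ni81} of the lattices of rank $\ge 5$ with $mr=0$. None of these tools is needed here.

We do keep the plan of \cite{FOY25} of passing to a hyperplane whose determinant involves a large prime. In particular, our Lemma \ref{lem:short} is a dual form of the observation behind \cite[Lemma 6.1]{FOY25}, which comes from the sublattice test of Yu \cite[Theorem 4.1]{Yu25} and Mezzedimi \cite[Theorem 3.6]{Me21}. Our Lemma \ref{lem:dense} is an easy variant, for isotropic forms, of Blaney's theorem \cite{Bl48} on small values of inhomogeneous indefinite forms. Both lemmas are proved in full.

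\begin{remark}
\begin{enumerate}
\item Theorem \ref{main} fails for Picard number $5$, and \cite[Question 1.9 (1)]{FOY25} asks for an intrinsic reason. In our proof, $6$ is the first rank in which Meyer's theorem applies to a hyperplane. See Remark \ref{rem:five}.
\item By a separate computer calculation, \cite[Theorem 1.8]{FOY25} lists the $166$ members of $\sH_{\rm hyp}^{\ge 6}$. We do not redo that enumeration. Our bound on the determinant is effective, but far from sharp.
\end{enumerate}
\end{remark}

The same two lemmas give a stronger finiteness statement.

\begin{theorem}\label{strong}
For each $n\ge 6$, all but finitely many isomorphism classes of even hyperbolic lattices $L$ of rank $n$ satisfy $mr(L)\ge n-4$. Hence $mr(S)\ge\rho(S)-4$ for all K3 surfaces $S$ with $\rho(S)\ge 6$, outside finitely many N\'eron--Severi lattices.
\end{theorem}

Section \ref{sec:facts} lists the results that we quote. Theorems \ref{criterion}, \ref{main} and \ref{strong} are proved in Sections \ref{sec:criterion}, \ref{sec:main} and \ref{sec:strong} respectively.

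\begin{question}
Can $n-4$ in Theorem \ref{strong} be replaced by the largest possible value $n-2$?
\end{question}

\section{Standard facts on lattices and K3 surfaces}\label{sec:facts}

For a lattice $L$, let $L^*:=\{x\in L\otimes\Q\mid (x,L)\subset\Z\}$ be its dual. If $D=|\det L|$, then $|\det L^*|=1/D$ and $DL^*\subset L$. If $L$ is hyperbolic and $e$ is isotropic, then the form on $e^\perp\subset L\otimes\R$ is negative semidefinite, with radical $\R e$.

We use the following classical results.

\begin{itemize}
\item[(F1)] (Meyer) A nondegenerate indefinite quadratic space over $\Q$ of dimension $\ge 5$ contains an isotropic vector \cite[Chapter IV, Section 3]{Se73}.
\item[(F2)] (Minkowski) For a definite real quadratic form of determinant $d$ on $\Z^m$, there is $0\ne w\in\Z^m$ with $|w^2|\le m|d|^{1/m}$. This is the convex body theorem for a cube.
\item[(F3)] A negative definite lattice generated by roots is an orthogonal sum of lattices $A_k$, $D_k$, $E_6$, $E_7$, $E_8$. Their determinants are $k+1$, $4$, $3$, $2$, $1$ up to sign \cite[Section 1.4]{Eb13}.
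\item[(F4)] There are only finitely many lattices of given rank and determinant, up to isomorphism \cite[Chapter 9, Theorem 1.1]{Ca78}.
\item[(F5)] (Chebyshev) There is $c_0>0$ such that $\sum_{p<x}\log p\ge c_0x$ for all $x\ge 3$, where the sum is over primes \cite[Theorem 414]{HW79}.
\end{itemize}

The link with geometry is the following well-known inequality.

\begin{proposition}\label{prop:K3}
If $S$ is a K3 surface with $\rho(S)\ge 5$, then $mr(S)\ge mr(\NS(S))$.
\end{proposition}

\begin{proof}
The lattice $\NS(S)$ is even and hyperbolic. Every primitive isotropic $e\in\NS(S)$ becomes, after a sign change and reflections in roots, the fiber class of a genus one fibration $\varphi$ (\cite[Sections 3 and 6]{PS71}, \cite[Chapter 8, Remark 2.13]{Hu16}). These isometries do not change $mr(\NS(S),e)$. Let $m_b$ be the number of irreducible components of the fiber over $b$. The Shioda--Tate formula, which holds with or without a section \cite[Section 4.3]{CDL25}, says that
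$$\rank\MW(\varphi)=\rho(S)-2-\sum_b(m_b-1).$$
The components of the reducible fibers are roots orthogonal to $e$. If we omit one from each such fiber, the rest are linearly independent modulo $e$, by Zariski's lemma. So $\sum_b(m_b-1)\le\rank R_e$, that is, $\rank\MW(\varphi)\ge mr(\NS(S),e)$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{sec:criterion}

We begin by showing that, when the determinant is large, the squares of dual vectors leave only small gaps in $\R$.

\begin{lemma}\label{lem:dense}
Let $L$ be a hyperbolic lattice of rank $n\ge 4$ with a primitive isotropic vector $f$. Put $D:=|\det L|$ and
$$\varepsilon:=3\sqrt{2n}\;D^{-1/(2n-4)}.$$
For every $c\in\R$, there is $z\in L^*$ with $(f,z)=1$ and $0<c-z^2\le\varepsilon$.
\end{lemma}

\begin{proof}
Write $(f,L)=l\Z$ with $l\ge 1$, so that $u:=f/l$ is a primitive vector of $L^*$. Since $f$ is primitive in $L$, there is $z_0\in L^*$ with $(f,z_0)=1$. Choose a subgroup $W$ complementary to $\Z u$ in $L^*\cap f^\perp$. It is negative definite of rank $n-2$, and $L^*$ is the direct sum of the groups $\Z u$, $W$ and $\Z z_0$. As $u^2=0$, $(u,W)=0$ and $(u,z_0)=1/l$, expanding the Gram determinant of $L^*$ gives $1/D=|\det W|/l^2$. By (F2) and $n\ge 4$, there is $w\in W$ with
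$$0<-w^2\le n\,(l^2/D)^{1/(n-2)}\le nl\,D^{-1/(n-2)}.$$
Put $\alpha:=-w^2$ and $\beta:=2/l$. Then $3\sqrt{\alpha\beta}\le\varepsilon$.

For $a,k\in\Z$, the vector $z:=z_0+au+kw\in L^*$ satisfies $(f,z)=1$. Completing the square, we get
$$c-z^2=\alpha(k-\kappa)^2-(\beta a+\gamma),$$
where $\kappa,\gamma\in\R$ do not depend on $a$ and $k$.

If $\beta\le\alpha$, take $k=0$ and choose $a$ so that $0<c-z^2\le\beta$. This suffices, as $\beta\le\sqrt{\alpha\beta}$.

If $\alpha<\beta$, choose $a$ so that $\mu:=\beta a+\gamma$ lies in $[0,\beta)$. Then choose $k$ so that $k-\kappa=\sqrt{\mu/\alpha}+t$ with $0<t\le 1$. We obtain
\[0<c-z^2=2t\sqrt{\alpha\mu}+\alpha t^2\le 3\sqrt{\alpha\beta}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:short}
Let $L$ be a hyperbolic lattice, let $\xi\in L^*$ satisfy $-1/2<\xi^2<0$, and let $e\in L\cap\xi^\perp$ be isotropic. Then every root $r\in L$ orthogonal to $e$ is orthogonal to $\xi$.
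\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality on the semidefinite space $e^\perp$ gives $(r,\xi)^2\le 2|\xi^2|<1$, and $(r,\xi)$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The assumed inequality says that $p^2\varepsilon<1/2$, with $\varepsilon$ as in Lemma \ref{lem:dense}. By (F1), $L$ has a primitive isotropic vector $f$. Take $z$ from Lemma \ref{lem:dense} with $c=-2/p$, and put
$$\xi:=f+pz\in L^*.$$
Then $\xi^2=2p+p^2z^2=-p^2(c-z^2)$, so $-1/2<\xi^2<0$. Since $Dz^2\in\Z$ and $p\nmid 2D$,
\begin{equation}\label{eq:once}
\text{the integer }\ D\xi^2=p\,(2D+pDz^2)\ \text{ is divisible by $p$ exactly once.}
\end{equation}
The rational hyperplane $\xi^\perp$ has signature $(1,n-2)$ and dimension $\ge 5$. By (F1), it contains a primitive isotropic vector $e$ of $L$.

Suppose that $mr(L,e)\le 1$. Then $L\cap e^\perp$ contains $n-3$ roots which are linearly independent modulo $e$. They generate a negative definite lattice $R$ of rank $n-3$. We have $R\perp\xi$ by Lemma \ref{lem:short}, so there is an orthogonal decomposition
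$$L\otimes\Q=\Q\xi\oplus(R\otimes\Q)\oplus H$$
with $H$ a nondegenerate plane. This plane contains the isotropic vector $e$, so $-\det H$ is a nonzero square. Comparing determinants, we find that $|D\xi^2\det R|$ is a square. But $p\nmid\det R$ by (F3), because $p\ge n$. This contradicts \eqref{eq:once}. Hence $mr(L,e)\ge 2$.
\end{proof}

\begin{remark}\label{rem:five}
For $n=5$, the only step that breaks down is the existence of $e$. Here is an example. Let $L=\Z h\oplus D_4$ with $h^2=2^k$ and $k$ odd, and let $\xi=th/2^k+y$ satisfy $-1/2<\xi^2<0$, where $t\in\Z$ and $y\in D_4^*$. As $y^2\in\Z$, the number $s:=t^2/2^k$ is not in $\frac12\Z$. Its $2$-adic valuation is odd, hence at most $-3$. So $\xi^2/s\in 1+8\Z_2$ is a $2$-adic square. By Witt's theorem, $\xi^\perp$ is isometric over $\Q_2$ to $D_4\otimes\Q_2$, which has no isotropic vector.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

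It remains to note that a large integer cannot be divisible by all the primes allowed in Theorem \ref{criterion}.

\begin{corollary}\label{cor:bound}
For each $n\ge 6$, the even hyperbolic lattices $L$ of rank $n$ with $mr(L)\le 1$ have bounded determinant.
\end{corollary}

\begin{proof}
Define $x>0$ by $|\det L|=(72nx^4)^{n-2}$. By Theorem \ref{criterion}, every prime $p$ with $n\le p<x$ divides $\det L$. Therefore
$$\sum_{p<x}\log p\le\log n!+(n-2)\log(72nx^4).$$
By (F5), this bounds $x$ in terms of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A lattice $L\in\sH_0^{\ge 6}$ has rank between $6$ and $20$, and $mr(L)\le 1$ by Proposition \ref{prop:K3}. So (2) follows from Corollary \ref{cor:bound} and (F4). Assertion (1) is a special case of (2).

A hyperbolic group has no subgroup isomorphic to $\Z^2$ \cite[Chapter III.$\Gamma$, Corollary 3.10]{BH99}. Since every $\MW(\varphi)$ is a subgroup of $\Aut(S)$, we have $\sH_{\rm hyp}^{\ge 6}\subset\sH_0^{\ge 6}$. This proves (3).
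\end{proof}

\section{Proof of Theorem \ref{strong}}\label{sec:strong}

By (F4) and Proposition \ref{prop:K3}, it is enough to show that $mr(L)\ge n-4$ whenever $D=|\det L|$ is large in terms of $n$. We use induction on $n$. The case $n=6$ is Corollary \ref{cor:bound}.

Let $n\ge 7$, and let $f\in L$ be primitive and isotropic. For large $D$, Lemma \ref{lem:dense} with $c=-1/4$ gives $z\in L^*$ with $(f,z)=1$ and $-1/2<z^2<-1/4$. The lattice $K:=L\cap z^\perp$ is even and hyperbolic of rank $n-1$, and $L=K+\Z f$. The orthogonal projection of $f$ to $\Q z$ has square $1/z^2$, so
$$|\det K|=D\,|z^2|>D/4.$$
For large $D$, the induction hypothesis thus gives a primitive isotropic $e\in K$ with $mr(K,e)\ge n-5$. By Lemma \ref{lem:short}, all roots of $L$ orthogonal to $e$ lie in $K$. Hence $mr(L,e)=mr(K,e)+1\ge n-4$. \qed

\begin{thebibliography}{FOY25}

\bibitem[Bl48]{Bl48} H. Blaney, {\it Indefinite quadratic forms in $n$ variables}, J. London Math. Soc. {\bf 23} (1948), 153--160.

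\bibitem[BM22]{BM22} S. Brandhorst and G. Mezzedimi, {\it Borcherds lattices and K3 surfaces of zero entropy}, arXiv:2211.09600.

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Ca78]{Ca78} J. W. S. Cassels, {\it Rational quadratic forms}, Academic Press, 1978.

\bibitem[CDL25]{CDL25} F. Cossec, I. Dolgachev and C. Liedtke, {\it Enriques surfaces I}, Springer, 2025.

\bibitem[Eb13]{Eb13} W. Ebeling, {\it Lattices and codes}, third edition, Springer Spektrum, 2013.

\bibitem[FOY25]{FOY25} K. Fujiwara, K. Oguiso and X. Yu, {\it On K3 surfaces with hyperbolic automorphism groups}, arXiv:2507.13726.

\bibitem[HW79]{HW79} G. H. Hardy and E. M. Wright, {\it An introduction to the theory of numbers}, fifth edition, Oxford University Press, 1979.

\bibitem[Hu16]{Hu16} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

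\bibitem[Me21]{Me21} G. Mezzedimi, {\it K3 surfaces of zero entropy admitting an elliptic fibration with only irreducible fibers}, arXiv:1912.08583.

\bibitem[Ni81]{Ni81} V. V. Nikulin, {\it Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections. Algebrogeometric applications} (Russian, 1981), J. Soviet Math. {\bf 22} (1983), 1401--1475.

\bibitem[PS71]{PS71} I. I. Piatetskii-Shapiro and I. R. Shafarevich, {\it A Torelli theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 35} (1971), 530--572.

\bibitem[Se73]{Se73} J.-P. Serre, {\it A course in arithmetic}, Springer, 1973.

\bibitem[Vi07]{Vi07} E. B. Vinberg, {\it Classification of $2$-reflective hyperbolic lattices of rank $4$}, Trans. Moscow Math. Soc. {\bf 68} (2007), 39--66.

\bibitem[Yu25]{Yu25} X. Yu, {\it K3 surface entropy and automorphism groups}, arXiv:2211.07526.

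\end{thebibliography}

\end{document}
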